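\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\Id{\mathrm{Id}}
\newcommand\vol{\mathrm{vol}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\oP{\overline{\Phi}}

\title{\bf Exact formula for the maximal volume of inscribed polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest volume of a polytope with $d+k$ vertices in the unit ball of $\R^d$. Horv\'ath and L\'angi solved this problem for $k=2$, and for $k=3$ when $d$ is odd. We solve it for every $k$ up to a fixed multiple of $d$, with no arithmetic condition: the unique maximizer is the orthogonal sum of $k$ regular simplices whose dimensions differ by at most one. The proof compares the volume above each facet with the probability that a random vector points towards this facet. The law of the vector is built from powers of the Gaussian tail. A stability estimate for this comparison then forces the vertices to split into blocks of integer size. As examples we treat the case where $k$ divides $d$, and the case $k=3$ in all dimensions.
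\end{abstract}

\textbf{Key-words:} Inscribed polytopes, maximal volume, Gale transform, Gaussian tail, tight frames.\\
\indent\textbf{Classifications:} 52A40, 52B60, 60G15.

\section{Introduction}

Among the polytopes with $n$ vertices contained in the unit ball of $\R^d$, which one has the largest volume? This is one of the classical extremal problems of L. Fejes T\'oth \cite{FT}. The answer is a regular polygon when $d=2$ and a regular simplex when $n=d+1$. Beyond these two families, few cases have been settled.

In dimension $3$, a first method splits the polytope into pyramids over its faces and applies Jensen's inequality to their solid angles \cite{FT}. It is sharp for $n=4,6,12$. A second method, due to Berman and Hanes \cite{BH}, combines first order conditions with a list of combinatorial types. It gives the solution for $n\le8$. We refer to Hoehner \cite{Ho} for recent work in this dimension.

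In higher dimensions the natural parameter is $k=n-d$. Horv\'ath and L\'angi \cite{HL} extended the first order conditions to $\R^d$ and used the classification of Gale diagrams. For $k=2$, and for $k=3$ with $d$ odd, they proved that the maximizer is an orthogonal sum of $k$ regular simplices of nearly equal dimensions. For $k=3$ and $d$ even they had to leave out the cyclic polytope. For $k\ge4$ no comparable classification of the combinatorial types is available.

The parallel problem for Gaussian maxima was recently solved for $d+1$ points by Mulgund \cite{Mu}, and in a spherical form by Jin, Li, Tan and Wang \cite{JLTW}. These proofs rely on there being at most $d+1$ points. This leads to the following question:

\textit{``Is the balanced sum of $k$ regular simplices still the maximizer when $k$ is large?''}

Section \ref{s:main} gives a positive answer for all $k\le d/24000$ (Theorem \ref{t:main}). We have not tried to optimize the constant. We expect the same answer for every $k\le d$, but we do \textbf{not} prove it. In that whole range we only determine the maximal volume up to a factor $e^{k/32}$ (Proposition \ref{p:all}). Section \ref{s:ex} contains this bound and two further exact results. The Appendix contains the stability estimate.

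Several ingredients come from earlier work. Lemma \ref{l:john} is a form of John's condition, used here in the spirit of Ball \cite{Ba}; related first order conditions appear in \cite{BH,HL,Iv}. The passage to the complementary frame is Gale duality \cite{Gr}, which Filliman \cite{Fi} used for volumes of projections of the simplex. The events of Lemma \ref{l:part} are the optimal bases of a linear program with independent random costs, as in Dyer, Frieze and McDiarmid \cite{DFM}. The Appendix uses the variational formula of Bou\'e and Dupuis \cite{BD} in the form given by Lehec \cite{Le}. Eldan and Mikulincer \cite{EM} used such drifts to obtain stability estimates for other inequalities.

\subsection*{Hypotheses and notation}

Throughout, $d\ge2$, $1\le k\le d$, $n=d+k$ and $m=\lfloor n/k\rfloor\ge2$.
\begin{itemize}
\item A \emph{maximizer} is a polytope of largest volume among the convex hulls of $n$ points of the closed unit ball of $\R^d$. It exists by compactness. We write $W$ for $d!$ times its volume.
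\item $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$, and
$$\psi(s)=sH(1/s)=s\log s-(s-1)\log(s-1)\qquad(s\ge1).$$
Both functions are strictly concave, and $\psi''(s)=-1/(s(s-1))$.
\item $N$ is a standard normal variable, with density $\varphi$, tail $\oP$ and hazard rate $\lambda=\varphi/\oP$. One has $\lambda'(u)=\lambda(u)(\lambda(u)-u)$. Sampford \cite{Sa} proved that
\begin{equation}\label{e:samp}
0<\lambda'<1\quad\text{and}\quad\lambda''>0\quad\text{on }\R.
\end{equation}
\item For a family $(v_j)$ and an index set $J$, $v_J$ is the matrix with columns $v_j$, $j\in J$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|$.
\end{itemize}

\section{Main results}\label{s:main}

We begin with the extremal polytope.

\begin{definition}[\textbf{Balanced sum}]
Write $n=m_1+\dots+m_k$ with $m_i\in\{m,m+1\}$. Split $\R^d$ into orthogonal subspaces of dimensions $m_i-1$. In each of them inscribe a regular simplex in the unit sphere. The convex hull of these $k$ simplices is denoted by $P_{d,k}$, and we put
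$$M=d!\,\vol(P_{d,k})=\prod_{i=1}^k\frac{m_i^{m_i/2}}{(m_i-1)^{(m_i-1)/2}}=\exp\Big(\frac12\sum_{i=1}^k\psi(m_i)\Big).$$
\end{definition}

The formula holds because $(\dim K)!\,\vol(K)$ is multiplicative under orthogonal sums of convex bodies containing the origin. Clearly $W\ge M$.

\begin{theorem}\label{t:main}
Assume that $d\ge24000\,k$. Every polytope $P$ with at most $d+k$ vertices contained in the unit ball of $\R^d$ satisfies
$$\vol(P)\le\frac1{d!}\prod_{i=1}^k\frac{m_i^{m_i/2}}{(m_i-1)^{(m_i-1)/2}}.$$
Equality holds if and only if $P$ is an orthogonal image of $P_{d,k}$.
\end{theorem}

The lemmas below hold for all $1\le k\le d$. The first one attaches a probability measure to a maximizer.

\begin{lemma}\label{l:john}
A maximizer $P$ has $n$ distinct vertices $v_1,\dots,v_n$, all on the unit sphere, and contains the origin in its interior. Triangulate $\partial P$ without new vertices, and let $\mathcal J$ be the family of index sets of the $(d-1)$-simplices. Put
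$$\mu(J)=\frac{|\det v_J|}{W}\quad(J\in\mathcal J),\qquad \beta_j=\sum_{J\ni j}\mu(J),\qquad\alpha_j=1-\beta_j .$$
Then $\mu$ is a probability measure, $0<\beta_j<1$, and $\sum_j\beta_j\,v_j\otimes v_j=\Id_d$.
\end{lemma}

\begin{proof}
If $P$ had fewer than $n$ vertices, we could add a point of the sphere. If a vertex were in the open ball, we could push it along a ray issued from an interior point of $P$. Both operations increase the volume. If the origin were not interior, $P$ would lie in a half-ball. A half-ball is contained in an ellipsoid of smaller volume than the ball, and mapping this ellipsoid onto the ball would again increase the volume of $P$.

Hence the cones spanned by the $v_J$ cover $\R^d$ and have disjoint interiors, and $W=\sum_J|\det v_J|$. Every vertex is used, so $\beta_j>0$. The point $-v_j$ belongs to one of the cones, and $v_j$ cannot be a generator of that cone. So $\beta_j<1$.

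For $T\in GL(d)$, the convex hull of the unit vectors $Tv_j/|Tv_j|$ contains the origin. It therefore contains the simplices spanned by the origin and the vectors indexed by $J\in\mathcal J$, and these have disjoint interiors. By maximality,
$$|\det T|\sum_J\mu(J)\prod_{j\in J}|Tv_j|^{-1}\le1,$$
with equality at $T=\Id_d$. Differentiating there gives $\operatorname{tr}X=\sum_j\beta_j\ip{v_j}{Xv_j}$ for every matrix $X$.
\end{proof}

By Lemma \ref{l:john}, the matrix with columns $\sqrt{\beta_j}\,v_j$ has orthonormal rows. Complete it to an orthogonal $n\times n$ matrix. Its columns can be written $(\sqrt{\beta_j}\,v_j,\sqrt{\alpha_j}\,g_j)$, where $g_1,\dots,g_n$ are \emph{unit} vectors of $\R^k$. Orthogonality of the rows gives
\begin{equation}\label{e:frame}
\sum_j\alpha_j\,g_j\otimes g_j=\Id_k,\qquad\sum_j\sqrt{\alpha_j\beta_j}\;v_j\otimes g_j=0 .
\end{equation}
In particular $\sum_j\alpha_j=k$. With $\rho_{ij}=\ip{g_i}{g_j}$, orthogonality of the columns gives
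\begin{equation}\label{e:gram}
\sqrt{\beta_i\beta_j}\,\ip{v_i}{v_j}=-\sqrt{\alpha_i\alpha_j}\,\rho_{ij}\qquad(i\ne j).
\end{equation}
From now on $I$ denotes the complement of $J\in\mathcal J$, and $\E_\mu$ is the mean with respect to $\mu$. Thus $\mu(j\in I)=\alpha_j$. Complementary minors of an orthogonal matrix have the same modulus, so
\begin{equation}\label{e:minor}
|\det v_J|\prod_{j\in J}\sqrt{\beta_j}=|\det g_I|\prod_{i\in I}\sqrt{\alpha_i}.
\end{equation}
In particular $(g_i)_{i\in I}$ is a basis of $\R^k$.

\begin{definition}[\textbf{Defect}]
The defect of the maximizer is
$$Q=\sum_{i,j}\alpha_i\alpha_j\,\rho_{ij}^2(1-\rho_{ij})\ge0 .$$
It vanishes if and only if any two of the vectors $g_j$ are equal or orthogonal.
\end{definition}

The next lemma converts the volume into a Gaussian integral. Put
\begin{equation}\label{e:Z}
Z_I=\int_{\R^k}\prod_{i\in I}\lambda(\ip{g_i}{y})\prod_{j=1}^n\oP(\ip{g_j}{y})^{\alpha_j}\,dy .
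\end{equation}

\begin{lemma}\label{l:part}
The integrals $Z_I$ are finite, and
$$\log W\le\frac12\sum_jH(\alpha_j)-\E_\mu\log Z_I .$$
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent, with $\PP(\xi_j>u)=\oP(u)^{\alpha_j}$. The density of $\xi_j$ is $\alpha_j\lambda\oP^{\alpha_j}$. Consider the random vector
$$X=\sum_j\sqrt{\alpha_j\beta_j}\,\xi_jv_j .$$
Given $J\in\mathcal J$, let $y\in\R^k$ solve $\ip{g_i}{y}=\xi_i$ for $i\in I$. Let $A_J$ be the event that $\xi_j>\ip{g_j}{y}$ for all $j\in J$. By \eqref{e:frame},
$$X=\sum_{j\in J}\sqrt{\alpha_j\beta_j}\,\big(\xi_j-\ip{g_j}{y}\big)v_j .$$
On $A_J$ the vector $X$ is therefore interior to the cone spanned by $v_J$. Hence the events $A_J$ are disjoint.

The change of variables $(\xi_i)_{i\in I}\mapsto y$, followed by \eqref{e:minor}, gives
$$\PP(A_J)=|\det g_I|\,Z_I\prod_{i\in I}\alpha_i=\mu(J)\,W\,Z_I\prod_{i\in I}\sqrt{\alpha_i}\prod_{j\in J}\sqrt{\beta_j}.$$
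By Jensen's inequality,
$$0\ge\log\sum_J\PP(A_J)\ge\E_\mu\log\frac{\PP(A_J)}{\mu(J)}=\log W+\E_\mu\log Z_I-\frac12\sum_jH(\alpha_j).\qedhere$$
\end{proof}

The integrals $Z_I$ detect the defect, with a constant that depends neither on $k$ nor on $n$.

\begin{lemma}\label{l:stab}
One has $\E_\mu\log Z_I\ge Q/24000$.
\end{lemma}

This lemma is proved in the Appendix. Combining it with Lemma \ref{l:part}, we get
\begin{equation}\label{e:key}
\log W\le\frac12\sum_jH(\alpha_j)-\frac{Q}{24000}.
\end{equation}

If we only used $Q\ge0$, the best weights would be $\alpha_j=k/n$. They correspond to $k$ simplices with $n/k$ vertices each, which is impossible unless $k$ divides $n$. The next lemma shows that anything gained from fractional block sizes has to be paid for by the defect.

\begin{lemma}\label{l:int}
One has
$$\frac12\sum_jH(\alpha_j)\le\log M+Q\log\frac m{m-1}.$$
\end{lemma}

\begin{proof}
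Let $s\mapsto As+B$ be the affine function that agrees with $\psi$ at $m$ and $m+1$, so that $2\log M=An+Bk$. Put $e(\alpha)=H(\alpha)-A-B\alpha$. Then
$$\sum_jH(\alpha_j)-2\log M=\sum_je(\alpha_j).$$
The function $e$ is strictly concave and vanishes at $1/(m+1)$ and $1/m$. Hence
$$e(\alpha)\le p\Big(\alpha-\frac1{m+1}\Big)\qquad\text{and}\qquad e(\alpha)\le q\Big(\frac1m-\alpha\Big),$$
where $p=e'(1/(m+1))>0$ and $q=-e'(1/m)>0$. Since $H'(1/s)=\log(s-1)$, we have $p+q=\log(m/(m-1))$.

Let $U$ be a set of indices and $\sigma_U=\sum_{j\in U}\alpha_j$. We sum the first inequality over $U$ if $|U|\ge m+1$, and the second one if $|U|\le m$. In both cases
\begin{equation}\label{e:U}
\sum_{j\in U}e(\alpha_j)\le p\,(\sigma_U-1)_++q\,(1-\sigma_U)_+ .
\end{equation}

Now fix $i$ and choose $U$ at random, each $j$ being included independently with probability $\rho_{ij}^2$. By \eqref{e:frame}, $\E\sigma_U=\sum_j\alpha_j\rho_{ij}^2=1$. Consequently
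$$\E(1-\sigma_U)_+=\E(\sigma_U-1)_+\le\sum_j\alpha_j\,\E\big(\mathbf 1_{j\in U}-\rho_{ij}^2\big)_+=\sum_j\alpha_j\rho_{ij}^2(1-\rho_{ij}^2).$$
Take expectations in \eqref{e:U} and use $1-\rho^2\le2(1-\rho)$:
$$\sum_j\rho_{ij}^2\,e(\alpha_j)\le2(p+q)\sum_j\alpha_j\rho_{ij}^2(1-\rho_{ij}).$$
Multiply by $\alpha_i$ and sum over $i$. Since $\sum_i\alpha_i\rho_{ij}^2=1$, we obtain $\sum_je(\alpha_j)\le2(p+q)Q$.
\end{proof}

\textbf{A first example: the balanced sum}

Let us follow the argument on $P_{d,k}$. A facet omits one vertex from each simplex, and $\mu$ is uniform. On the $i$-th simplex, $\alpha_j=1/m_i$ and $g_j$ is the $i$-th vector of an orthonormal basis. Thus $Q=0$. The event $A_J$ says that, in each simplex, the omitted vertex carries the smallest of the variables $\xi_j$. This minimum has tail $(\oP^{1/m_i})^{m_i}=\oP$. The integrand in \eqref{e:Z} is then the standard Gaussian density, so $Z_I=1$ and Lemma \ref{l:part} is an equality.

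This explains the choice of the Gaussian tail. Its powers make the comparison exact for blocks of any size. At the same time, all the one-dimensional marginals of a standard Gaussian vector are equal, so the comparison does not depend on the position of the vectors $g_j$.

\subsection*{Proof of the main theorem}

Let $P$ be a maximizer. Since $W\ge M$, inequality \eqref{e:key} and Lemma \ref{l:int} give
$$0\le\log\frac WM\le\Big(\log\frac m{m-1}-\frac1{24000}\Big)Q .$$
By hypothesis $m-1=\lfloor d/k\rfloor\ge24000$, so $\log(m/(m-1))<1/24000$. Therefore $Q=0$ and $W=M$.

It remains to identify $P$. As $Q=0$, the distinct vectors among the $g_j$ are orthonormal. By \eqref{e:frame} there are $k$ of them. They split the indices into classes $U_1,\dots,U_k$, and $\sum_{j\in U_i}\alpha_j=1$ for each $i$. Using \eqref{e:key} and the concavity of $H$ and $\psi$,
$$2\log M\le\sum_jH(\alpha_j)\le\sum_{i=1}^k\psi(|U_i|)\le2\log M .$$
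Both concavities are strict. Hence $\alpha_j=1/|U_i|$ on $U_i$, and $|U_i|\in\{m,m+1\}$.

By \eqref{e:gram}, vertices in different classes are orthogonal, and two vertices of $U_i$ have scalar product $-1/(|U_i|-1)$. This is the Gram matrix of $P_{d,k}$. \qed

\medskip
\textbf{Remark.} The last two paragraphs only use that the maximizer has $Q=0$. So in any dimension, a maximizer with zero defect is an orthogonal image of $P_{d,k}$.

\section{Examples}\label{s:ex}

We now give three consequences of \eqref{e:key} that need no lower bound on $d/k$.

\subsection{Any number of vertices up to $2d$}

\begin{proposition}\label{p:all}
For $1\le k\le d$,
\begin{equation}\label{e:all}
M\le W\le\Big(\frac nd\Big)^{d/2}\Big(\frac nk\Big)^{k/2}\le M\exp\Big(\frac{k}{16\,m(m-1)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:key} and concavity, $2\log W\le nH(k/n)=k\psi(n/k)$, which is the middle inequality. On $[m,m+1]$ we have $|\psi''|\le1/(m(m-1))$. So $\psi$ exceeds its chord by at most $1/(8m(m-1))$, which gives the last inequality.
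\end{proof}

\subsection{Simplices of equal dimensions}

Suppose that $k$ divides $d$. Then $k\psi(n/k)=2\log M$, so $W=M$ and \eqref{e:key} forces $Q=0$. By the remark above, $P_{d,k}$ is the unique maximizer. For $k=d$ it is the regular cross-polytope.

\subsection{The cyclic polytope with $d+3$ vertices}

Horv\'ath and L\'angi \cite{HL} proved the following statement. A maximizer with $d+3$ vertices is an orthogonal image of $P_{d,3}$, unless $d$ is even and the maximizer is combinatorially a cyclic polytope. We show that the exception does not occur.

\begin{proposition}
For every $d\ge3$, the unique maximizer with $d+3$ vertices is $P_{d,3}$, up to orthogonal maps.
\end{proposition}

\begin{proof}
Suppose that $d\ge4$ is even and that a maximizer is cyclic. Then $n\ge7$ is odd. By Gale's evenness condition \cite{Gr}, the complements of the facets are the triples of $\mathbb Z/n\mathbb Z$ whose three gaps are odd. Relabel the vertices by $j\mapsto-j/2$ modulo $n$. These triples become the triangles of a regular $n$-gon that contain its center.

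Let $f_1,f_2,f_3$ be an orthonormal basis of the space of linear dependencies of the $v_j$, with $f_2$ and $f_3$ orthogonal to $\mathbf 1=(1,\dots,1)$. Put $a_j=(f_1(j),f_2(j),f_3(j))$. Complementary minors give $|\det v_J|=\kappa|\det a_I|$, where
$$\kappa^2=\det\sum_jv_j\otimes v_j\le(n/d)^d .$$

Consider two adjacent facets, with complements $\{p,q,r\}$ and $\{p,q,r'\}$. The vertices $v_r$ and $v_{r'}$ lie on opposite sides of the linear span of the common ridge. So the dependency $j\mapsto\det(a_p,a_q,a_j)$ has the same sign at $r$ and at $r'$. The two triangles also have the same orientation. Since the facets are connected by adjacency, $\det a_I$ has a constant sign when the triangles are oriented counterclockwise.

Let $\theta_{pq}$ be the representative of $(q-p)/n$ modulo $1$ in $(-\frac12,\frac12)$. The winding number of the triangle $pqr$ around the center is $\theta_{pq}+\theta_{qr}+\theta_{rp}$. Hence
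$$\frac W\kappa=\Big|\sum_{p,q,r}(\theta_{pq}+\theta_{qr}+\theta_{rp})f_1(p)f_2(q)f_3(r)\Big|=|\ip{\mathbf 1}{f_1}|\,|\ip{f_2}{\theta f_3}| .$$
The matrix $\theta$ is circulant, and its nonzero eigenvalues have moduli $1/(2\sin(\pi l/n))$ for $1\le l<n$. Therefore
$$W\le\Big(\frac nd\Big)^{d/2}\frac{\sqrt n}{2\sin(\pi/n)}\le\frac{3^{3/2}}{2n\sin(\pi/n)}\,e^{3/32}M,$$
where the second step is the last inequality of \eqref{e:all}. For $n\ge7$ we have $2n\sin(\pi/n)>6$, and $3^{3/2}e^{3/32}<6$. So $W<M$, a contradiction.
\end{proof}

\section*{Conclusion}

The classification of combinatorial types has been replaced here by one fact: the cones over the facets do not overlap. Together with the Gaussian tail, this gives an upper bound that is exact on all balanced sums, and its stability forces integer block sizes when $d/k$ is large.

The cases where $k\ge4$, $k$ does not divide $d$ and $k<d<24000\,k$ are not covered. By Lemmas \ref{l:part} and \ref{l:int}, they would follow from any strict improvement of the bound $\E_\mu\log Z_I\ge Q\log(m/(m-1))$ at maximizers with $Q>0$. Our estimate is far from this when $m$ is small. We conjecture that $P_{d,k}$ is nevertheless the unique maximizer for all $k\le d$.

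\section{Appendix}

The Appendix proves Lemma \ref{l:stab}. For a fixed $I$, put
$$G=\sum_{i\in I}g_i\otimes g_i,\qquad A=\Id_k+G,\qquad S_I=\sum_{i\in I}g_i^{\otimes3},\qquad S=\sum_j\alpha_j\,g_j^{\otimes3}.$$
We regard a tensor of order $3$ as a linear map from $\R^k\otimes\R^k$ to $\R^k$, so matrices act on its first index. Define
$$x_I=\|A^{-1/2}(G-\Id_k)\|,\qquad z_I=\|A^{-1/2}(S_I-S)\| .$$
We first bound $\log Z_I$ from below in terms of $x_I$ and $z_I$. We then bound $Q$ from above by the means of $x_I^2$ and $z_I^2$.

\subsection{A lower bound for the Gaussian integral}

\begin{lemma}\label{l:drift}
One has $\displaystyle\log Z_I\ge\frac{x_I^2}{125}+\frac{z_I^2}{1200}$.
\end{lemma}

\begin{proof}
Let $(B_t)$ be a standard Brownian motion in $\R^k$, with filtration $(\mathcal F_t)$. Then $Z_I=\E e^{D(B_1)}$, where
$$D(y)=\sum_{i\in I}\log\lambda(\ip{g_i}{y})+\sum_j\alpha_j\log\oP(\ip{g_j}{y})+\frac{|y|^2}2+\frac k2\log2\pi .$$
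Each $\ip{g_j}{B_1}$ is standard normal, $|I|=\sum_j\alpha_j=k$ and $\lambda\oP=\varphi$. Hence
$$\E D(B_1)=k\,\E\log\varphi(N)+\frac k2+\frac k2\log2\pi=0 .$$
Since $(\log\oP)''=-\lambda'$ and $(\log\lambda)''=\lambda'-1$,
\begin{equation}\label{e:hess}
\nabla^2D(y)=\Id_k-\sum_{i\in I}\big(1-\lambda'(\ip{g_i}{y})\big)g_i\otimes g_i-\sum_j\alpha_j\lambda'(\ip{g_j}{y})\,g_j\otimes g_j .
\end{equation}
By \eqref{e:samp} and \eqref{e:frame}, this matrix is bounded and $\nabla^2D\succeq-G$.

Let $(u_t)$ be progressively measurable with $\E\int_0^1|u_t|^2dt<\infty$, and put $U=\int_0^1u_t\,dt$. The relative entropy of the law of $B_1+U$ with respect to that of $B_1$ is at most $\frac12\E\int_0^1|u_t|^2dt$ \cite{Le}. The Gibbs variational inequality then gives
$$\log\E e^{D(B_1)}\ge\E D(B_1+U)-\frac12\,\E\int_0^1|u_t|^2dt .$$
Moreover,
$$D(B_1+U)\ge D(B_1)+\ip{\nabla D(B_1)}{U}-\frac12\int_0^1\ip{Gu_t}{u_t}\,dt .$$
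Put $w_t=\E[\nabla D(B_1)\mid\mathcal F_t]$ and choose $u_t=A^{-1}w_t$. We obtain
$$\log Z_I\ge\int_0^1\E\Big[\ip{w_t}{u_t}-\frac12\ip{Au_t}{u_t}\Big]dt=\frac12\int_0^1\E|A^{-1/2}w_t|^2\,dt .$$

Let $D_r=\E\nabla^rD(B_1)$. The Hermite expansion of $\nabla D$ gives
$$\E|A^{-1/2}w_t|^2\ge t\,\|A^{-1/2}D_2\|^2+\frac{t^2}2\,\|A^{-1/2}D_3\|^2 .$$
From \eqref{e:hess},
$$D_2=b\,(\Id_k-G),\qquad D_3=a\,(S_I-S),$$
with $b=1-\E\lambda'(N)$ and $a=\E\lambda''(N)$. Thus
$$\log Z_I\ge\frac{b^2}4\,x_I^2+\frac{a^2}{12}\,z_I^2 .$$

Finally, $\lambda'$ is increasing and less than $1$, and $\lambda'(0)=2/\pi$. So $b\ge\frac12-\frac1\pi>0.18$. Also $\lambda'(1)=0.8009\ldots$ and $\lambda'(-1)=0.3703\ldots$, so
$$a\ge\varphi(1)\big(\lambda'(1)-\lambda'(-1)\big)>0.24\times0.43>0.1 .\qedhere$$
\end{proof}

\subsection{Recovering the defect}

Put $q_i=1-\sum_j\alpha_j\rho_{ij}^3$. Since $\sum_j\alpha_j\rho_{ij}^2=1$, we have
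$$q_i\ge0,\qquad\sum_i\alpha_iq_i=Q,\qquad\|S\|^2=k-Q .$$
The measure $\mu$ is known to us only through its marginals $\alpha_i$. For this reason we need a lower bound that is additive over $i\in I$.

\begin{lemma}\label{l:tensor}
For every $I$ one has $\displaystyle\frac32\sum_{i\in I}q_i-Q\le10\,z_I^2+43\,x_I^2$.
\end{lemma}

\begin{proof}
The operator norm of $S$ is at most $1$. Indeed, for a matrix $\Theta$, two applications of \eqref{e:frame} give
$$|S\Theta|^2\le\sum_j\alpha_j\ip{g_j}{\Theta g_j}^2\le\sum_j\alpha_j|\Theta g_j|^2=\|\Theta\|^2 .$$

The vectors $e_i=G^{-1/2}g_i$, $i\in I$, form an orthonormal basis. Put $\delta_i=|e_i-g_i|$ and $\delta^2=\sum_{i\in I}\delta_i^2$. If $\ell$ runs over the eigenvalues of $G$, then
\begin{equation}\label{e:delta}
\delta^2=\sum_\ell(\sqrt\ell-1)^2\le\sum_\ell\frac{(\ell-1)^2}{1+\ell}=x_I^2 .
\end{equation}
We estimate the distance between $S$ and
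$$R=G^{-1/2}S_I=\sum_{i\in I}e_i\otimes g_i\otimes g_i .$$

$\bullet$ \emph{Lower bound.} Let $s_i=S(g_i\otimes g_i)$. Then $|s_i|\le1$ and $\ip{g_i}{s_i}=1-q_i$, so $|s_i-g_i|^2\le2q_i$. Since $\ip{e_i-g_i}{g_i}=-\delta_i^2/2$,
$$1-\ip{e_i}{s_i}=q_i-\ip{e_i-g_i}{s_i-g_i}+\frac{\delta_i^2}2\ge q_i-\delta_i\sqrt{2q_i}+\frac{\delta_i^2}2\ge\frac34q_i-\frac32\delta_i^2 .$$
As $\|R\|^2=k$ and $\|S\|^2=k-Q$, it follows that
\begin{equation}\label{e:low}
\|R-S\|^2=2\sum_{i\in I}\big(1-\ip{e_i}{s_i}\big)-Q\ge\frac32\sum_{i\in I}q_i-Q-3\delta^2 .
\end{equation}

$\bullet$ \emph{Upper bound.} Let $\Pi$ be the spectral projection of $G$ on the eigenvalues $\ell<1/4$. By \eqref{e:delta}, its rank is at most $4\delta^2$. The identity
$$S_I-S=G^{1/2}(R-S)+(G^{1/2}-\Id_k)S$$
gives $\|A^{-1/2}G^{1/2}(R-S)\|\le z_I+\delta$. For $\ell\ge1/4$ we have $\ell/(1+\ell)\ge1/5$. Hence
$$\|(\Id_k-\Pi)(R-S)\|^2\le5(z_I+\delta)^2\le10z_I^2+10\delta^2 .$$
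To treat the range of $\Pi$, introduce $E=\sum_{i\in I}e_i^{\otimes3}$. It has operator norm $1$, and
$$\|R-E\|^2=2\sum_{i\in I}\big(1-\ip{e_i}{g_i}^2\big)\le2\delta^2 .$$
Therefore
$$\|\Pi(R-S)\|\le\|R-E\|+\|\Pi E\|+\|\Pi S\|\le(\sqrt2+4)\,\delta .$$
Adding the two parts, $\|R-S\|^2\le10z_I^2+40\delta^2$. We conclude with \eqref{e:low} and \eqref{e:delta}.
\end{proof}

\subsection{Proof of Lemma \ref{l:stab}}

Since $\mu(i\in I)=\alpha_i$, we have $\E_\mu\sum_{i\in I}q_i=Q$. Averaging Lemma \ref{l:tensor} thus gives
$$Q\le20\,\E_\mu z_I^2+86\,\E_\mu x_I^2 .$$
As $20/24000=1/1200$ and $86/24000<1/125$, Lemma \ref{l:drift} yields $\E_\mu\log Z_I\ge Q/24000$. \qed

\end{document}
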